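# Quadrupole response of a trapped dipolar Fermi gas beyond the scaling ansatz: soft branch and intrinsic linewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** The radial quadrupole response of a trapped dipolar Fermi gas is studied at zero temperature, including exchange and with no ansatz for the profile or the motion. At any stable coupling, the mean square frequency of the signal that follows release from a deformed trap is below $2\omega_\perp^2$, in both the hydrodynamic and the collisionless regime. The collisionless response is then determined to leading order in the dipolar strength $\varepsilon$ for nonresonant traps. Half of the signal belongs to a soft continuum and decays to zero without collisions, at a rate linear in $\varepsilon$. The other half forms a line near $2\omega_\perp$, of which the scaling frequency is only the centroid. Its rms width is given by an explicit series and exceeds $0.045\,\varepsilon\omega_\perp$ for every aspect ratio. For $\omega_z<\omega_\perp/2$ an undamped mode exists strictly below the scaling frequency, while in flat traps the line lies inside the particle-hole band.

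## I. Introduction

The radial quadrupole oscillation is a standard probe of the dynamical regime of a trapped gas. With short-range forces its frequency is $\sqrt2\,\omega_\perp$ in a hydrodynamic gas [1] and close to $2\omega_\perp$ in a weakly interacting collisionless one [2]. The change between the two values has been observed in Fermi gases [3]. Degenerate gases of polar molecules [4] make the same question relevant for dipolar forces.

Abad, Recati and Stringari [5] calculated both frequencies for a dipolar Fermi gas, using the Hartree energy, a prescribed profile and a scaling motion. Exchange was included in collisionless sum rules by Sogo *et al.* [6] and in hydrodynamics by Lima and Pelster [7]. Zhang *et al.* [8] combined the scaling motion with a numerical equilibrium, and Wächtler, Lima and Pelster [9] connected the two regimes through a relaxation time. All these three-dimensional treatments rely on scaling or on an equivalent sum rule, and give sharp frequencies in the absence of collisions.

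Two studies going beyond scaling are close to the present one. Babadi and Demler [10] treated the quasi-two-dimensional dipolar gas numerically with higher moments. For contact forces, Bruun [11] found mode splitting, Landau damping and a very low frequency quadrupole response in the random phase approximation. The soft branch discussed below is the dipolar counterpart of that response.

Here we treat the three-dimensional dipolar problem analytically without the scaling assumption. We find that scaling fails already at first order in the interaction, and we calculate what it omits: the relaxation law of the soft branch and the width of the main line. In Sect. II we derive a bound valid at any coupling and reduce the Vlasov equation at weak coupling. In Sect. III we evaluate the two branches of the spectrum. In Sect. IV we show how the existence of an isolated mode depends on the trap geometry. Sect. V contains the conclusions, and the Appendix collects the integrals and estimates.

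## II. Quadrupole response of the trapped gas

We consider identical fermions of mass $m$ in a harmonic trap with frequencies $\omega_\perp$ and $\omega_z=\lambda\omega_\perp$. The dipoles point along $z$, and the Fourier transform of their interaction is $v(\mathbf k)=4\pi d^2(\cos^2\theta_k-1/3)$. We work at zero temperature in the semiclassical limit, around a stable, axially symmetric equilibrium.

The gas is equilibrated with a weak perturbation $-\eta Q$, where $Q=\sum(r_1^2-r_2^2)$, and this is removed at $t=0$. In linear response
$$
q(t)\equiv\frac{Q(t)}{Q(0)}=\int_0^\infty\cos\omega t\;d\mathcal P(\omega),\tag{1}
$$
where the probability measure $\mathcal P$ is the normalized inverse-energy-weighted strength.

### A. A bound valid at any coupling

The static properties follow from the functional
$$
E[n]=\int d\mathbf r\,[e(n)+V_{\rm ho}n]+\frac12\int\frac{d\mathbf k}{(2\pi)^3}v(\mathbf k)|n_{\mathbf k}|^2 .\tag{2}
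$$
We leave the local energy density $e(n)$ arbitrary. In semiclassical Hartree-Fock theory it is the kinetic plus exchange energy, minimized over the shape of the Fermi surface. In the hydrodynamic regime it may also contain correlation and pairing energies.

Stretch the exact equilibrium density by $e^{b}$ along $r_1$ and by $e^{-b}$ along $r_2$. The integral of $e(n)$ is unchanged, and the radial trap energy is multiplied by $\cosh 2b$. In the last term of Eq. (2),
$$
\cos^2\theta_k\to\frac{\cos^2\theta_k}{1+\sin^2\theta_k(\cosh2b-\sinh2b\cos2\phi_k-1)} .
$$
The azimuthal average of this expression is $\cos^2\theta_k-2b^2\cos^4\theta_k\sin^2\theta_k+O(b^4)$. With $W=\int d\mathbf r\,n r_\perp^2$, the energy therefore increases by $mW\Omega^2b^2/2$, where
$$
\Omega^2=2\omega_\perp^2-\frac{8\pi d^2}{mW}\int\frac{d\mathbf k}{(2\pi)^3}|n_{\mathbf k}|^2\cos^4\theta_k\sin^2\theta_k .\tag{3}
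$$

The stretched state has $Q=2bW$. Using it as a trial state gives $Q(0)/\eta\ge4W/m\Omega^2$. Just after the release the only unbalanced force is the one that was removed, so that $\ddot Q(0)=-4\eta W/m$. Hence
$$
\int\omega^2\,d\mathcal P(\omega)\le\Omega^2<2\omega_\perp^2 .\tag{4}
$$
The left side is the sum-rule ratio $m_1/m_{-1}$ [12].

In the hydrodynamic regime, Eq. (4) shows that the lowest quadrupole frequency is below $\sqrt2\,\omega_\perp$ for every equation of state and every axially symmetric profile. In Ref. [5] this was found for one trial profile.

Equation (4) also holds without collisions. A line at frequency $\omega_1$ can then carry at most the fraction $\Omega^2/\omega_1^2$ of the signal. A line near $2\omega_\perp$ must therefore be accompanied by strength below $\Omega$.

### B. Vlasov dynamics at weak coupling

Let $\epsilon_F$ and $k_F$ be the Fermi energy and central Fermi wave vector of the ideal trapped gas. We use the coupling called $\varepsilon_{dd}^0$ in Ref. [5], together with a convenient multiple of it:
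$$
\varepsilon=\frac{2^{11}}{3^4\,35\pi^2}\frac{d^2k_F^3}{\epsilon_F},\qquad g=\frac{4d^2k_F^3}{9\pi\epsilon_F}=\frac{315\pi}{512}\,\varepsilon .
$$
Positions $\mathbf x$ are measured in units of the ideal Thomas-Fermi radii, momenta $\mathbf y$ in units of $\hbar k_F$, and energies in units of $\epsilon_F$. Then $\{x_j,y_j\}=\omega_j/2$, and the ideal Fermi surface is the unit sphere of $X=(\mathbf x,\mathbf y)\in\mathbb R^6$. The Hartree-Fock Hamiltonian of a distribution $f$ is $H=X^2+U[f]$, with
$$
U[f]=\frac{3g}{4\pi}\int d\mathbf y'\,\big[A_\lambda(-i\nabla_{\mathbf x})-A_1(\mathbf y-\mathbf y')\big]f(\mathbf x,\mathbf y'),\tag{5}
$$
$$
A_\lambda(\mathbf e)=\frac32\,\frac{\lambda^2e_z^2}{e_\perp^2+\lambda^2e_z^2}-\frac12 .
$$

We take the equilibrium $f_0=\Theta(\mu-H)$ that develops continuously from the ideal gas. Writing $\delta f=\nu\,\delta(\mu-H)$ and $K\nu=U[\delta f]$, the linearized Vlasov equation is
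$$
\partial_t\nu=-\{\nu+K\nu,H\},\qquad(1+K)\nu(0)\propto Q .\tag{6}
$$
The operator $K$ is bounded and of order $\varepsilon$. We denote by $(\cdot,\cdot)$ the scalar product with normalized weight $\delta(\mu-H)$. From now on $U$ is the field (5) of the unit ball, so that $H=X^2+U+o(\varepsilon)$.

Introduce $a_j=x_j+iy_j$, the circular amplitudes $a_\pm=(a_1\pm ia_2)/\sqrt2$, and the actions $I_\pm=|a_\pm|^2$ and $I_z=|a_z|^2$. On the sphere the actions are uniformly distributed over the triangle $I_++I_-+I_z=1$. In the variables $S=I_++I_-$ and $u=I_+/S$ the measure is $dI=2S\,dS\,du$. An overbar denotes the average over the three phases, and $\partial_\pm=\partial/\partial I_\pm$. The quadrupole is the real part of
$$
(x_1+ix_2)^2=\tfrac12\big(a_+^2+2a_+a_-^*+a_-^{*2}\big).\tag{7}
$$
The three terms have unperturbed frequencies $2\omega_\perp$, $0$ and $-2\omega_\perp$. Since $\int dI\,I_\pm^2=1/6$ and $\int dI\,I_+I_-=1/12$, their weights are $1/4$, $1/2$ and $1/4$.

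We now let $\varepsilon\to0$ at fixed $\varepsilon\omega_\perp t$ and apply degenerate perturbation theory. Conservation of $(\nu,(1+K)\nu)$ keeps $\nu$ bounded. For a polynomial $\chi$ of unperturbed frequency $\omega_\chi$, Eq. (6) gives
$$
\frac{d}{dt}(\chi,\nu)=(\{\chi,H\},(1+K)\nu).
$$
The amplitude $e^{-i\omega_\chi t}(\chi,\nu)$ thus has a derivative of order $\varepsilon$, in which the Fermi surface can be replaced by the sphere. This derivative is the overlap of $e^{-i\omega_\chi t}\nu$ with a fixed square-integrable function, which can be approximated arbitrarily well by finitely many monomials. Those with frequency different from $\omega_\chi$ oscillate and integrate to zero in the limit. Only the couplings within each degenerate space survive.

We assume that $\lambda$ is irrational. For angular momentum two, the spaces of frequency $0$ and $2\omega_\perp$ then consist of the functions $a_+a_-^*F(I)$ and $a_+^2F(I)$, respectively.

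In the first space $K$ drops out, because it is multiplied by the unperturbed frequency. Each orbit evolves independently:
$$
\partial_t\nu=i\omega_\perp\Delta\,\nu,\qquad\Delta=(\partial_+-\partial_-)\overline U .\tag{8}
$$
In the second space, with orthogonal projector $\Pi$,
$$
\partial_t\nu=2i\omega_\perp(1+L)\nu,\qquad L=w+\Pi K\Pi,\qquad w=\partial_+\overline U .\tag{9}
$$
The term $a_-^{*2}$ gives the complex conjugate contribution. If $\mathcal P_2$ is the spectral measure of $L$ in the normalized state $\sqrt6\,a_+^2$, we obtain
$$
q(t)=\frac12C_0(t)+\frac12\int\cos[2\omega_\perp(1+E)t]\,d\mathcal P_2(E)+o(1),\tag{10}
$$
$$
C_0(t)=12\int dI\,I_+I_-\cos[\omega_\perp\Delta(I)\,t].\tag{11}
$$

## III. The two branches of the collisionless spectrum

### A. Mean field of a phase-space ellipsoid

Both branches can be evaluated from one identity. We write $\langle\cdots\rangle$ for the average over a unit vector $\mathbf e\in\mathbb R^3$ and set $s=e_\perp^2$, so that $\langle F\rangle=\int_0^1F\,ds/(2\sqrt{1-s})$.

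Let $M$ be a symmetric $6\times6$ matrix of unit determinant, and let $U_M$ be the field (5) of the image of the unit ball under $M$. Put $Z=M(\mathbf e,0)$ and $Z'=M^{-1}(0,\mathbf e)$, with unit vectors $\hat Z$ and $\hat Z'$. For $|X|=1$,
$$
U_M(MX)=g\left\langle A_\lambda\frac{\varphi(X\cdot\hat Z)}{|Z|^3}-4A_1\frac{|X\cdot\hat Z'|^3}{|Z'|^3}\right\rangle,\qquad\varphi(t)=(1-4t^2)\sqrt{1-t^2}.\tag{12}
$$

The Hartree term follows from the Radon inversion formula $n(\mathbf x)=-\langle R''(\mathbf e\cdot\mathbf x)\rangle/2\pi$, where $R(t)$ is the integral of $n$ over the plane $\mathbf e\cdot\mathbf x=t$. The operator $A_\lambda$ multiplies each plane wave by $A_\lambda(\mathbf e)$. For the ball, $n=(1-\mathbf x^2)^{3/2}$ and $R=\frac{2\pi}{5}(1-t^2)^{5/2}$, so that $R''=-2\pi\varphi$. For the ellipsoid, $R(t)$ becomes $R(t/|Z|)/|Z|$.

For the exchange term we integrate over $\mathbf y'-\mathbf y$ in polar coordinates. This gives $-g\langle A_1l^3\rangle$, where $l$ is the chord of the ellipsoid in the direction $(0,\mathbf e)$. The chord equals $2|X\cdot\hat Z'|/|Z'|$ for the inward half of the directions and vanishes for the others.

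We project Eq. (12) on a spherical harmonic $Y$ of degree $2p$ in $\mathbb R^6$. The Funk-Hecke formula (see the Appendix) gives
$$
\big(Y,U_M(M\,\cdot)\big)=\frac\varepsilon4\rho_p\left\langle A_\lambda\tilde Y(Z)-(-1)^pA_1\tilde Y(Z')\right\rangle,\tag{13}
$$
where $\tilde Y(X)=Y^*(\hat X)/|X|^3$ and
$$
\rho_p=\frac{945}{(2p-3)(2p-1)(2p+1)(2p+3)(2p+5)(2p+7)} .
$$
These coefficients fall rapidly: $\rho_1,\dots,\rho_4=-1,\frac1{11},\frac1{143},\frac1{715}$. Below we use the combinations $B_p^\pm(s)=A_\lambda\pm(-1)^pA_1$.

### B. The soft branch

The harmonics of degree $2p$ that depend only on the actions have the orthonormal basis
$$
Y_{pj}=\sqrt{(p+1)(2j+1)}\;P_j(2u-1)\,S^jP^{(0,2j+1)}_{p-j}(2S-1),\qquad0\le j\le p,
$$
built from Legendre and Jacobi polynomials. Both $(\mathbf e,0)$ and $(0,\mathbf e)$ have $S=s$ and $u=1/2$. Equation (13) with $M=1$ therefore yields, on the sphere,
$$
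\overline U=\frac\varepsilon4\sum_{p,j}\rho_p\sqrt{(p+1)(2j+1)}\,\kappa_{pj}Y_{pj},\qquad\kappa_{pj}=P_j(0)\left\langle B_p^-s^jP^{(0,2j+1)}_{p-j}(2s-1)\right\rangle.\tag{14}
$$
Since $\Delta=S^{-1}\partial_u\overline U$, this determines the relaxation function (11) completely.

Let $\gamma\omega_\perp$ be the rms frequency of the branch. We have $I_+I_-\Delta^2=u(1-u)(\partial_u\overline U)^2$, whose integral is diagonal in the Legendre index with eigenvalue $j(j+1)$. Hence
$$
\gamma^2=\frac34\varepsilon^2\sum_{p\ge2}(p+1)\rho_p^2\sum_{j=0}^pj(j+1)(2j+1)\kappa_{pj}^2 .\tag{15}
$$
The first term, $p=j=2$, equals $2\Gamma^2/15$, where
$$
\Gamma=\frac{45}{44}\,\varepsilon\,\big|\langle(A_\lambda-A_1)s^2\rangle\big| .\tag{16}
$$
The difference $A_\lambda-A_1$ has the sign of $\lambda-1$, so $\gamma>0$ for every irrational $\lambda$.

It follows that the soft half of the signal disappears entirely:
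$$
\lim_{t\to\infty}C_0(t)=0 .\tag{17}
$$
To see this, note that by Eq. (12) the field on the sphere is $g\langle A_\lambda\varphi(\mathbf e\cdot\mathbf x)\rangle-\frac g2|\mathbf y|^3A_1(\mathbf y)$. It is continuously differentiable, and it is analytic where $\mathbf y\neq0$. Orbits with $I_+\ne I_-$ never reach $\mathbf y=0$. Thus $\Delta$ is continuous inside the triangle and analytic in each of its two halves. It is odd under $I_+\leftrightarrow I_-$, so if it were constant in one half it would vanish, contradicting $\gamma>0$. The gradient of a nonconstant analytic function is nonzero almost everywhere. The distribution of $\Delta$ therefore has a density, and the Riemann-Lebesgue lemma gives Eq. (17).

The leading term also provides a closed form. It contributes $\pm\Gamma\xi$ to $\Delta$, where $\xi=I_+-I_-$. Under the weight $12I_+I_-$, the variable $\xi$ has density $1-3\xi^2+2|\xi|^3$ on $[-1,1]$. With $\theta=\Gamma\omega_\perp t$, we find
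$$
\left|C_0(t)-\frac{12\,(2-2\cos\theta-\theta\sin\theta)}{\theta^4}\right|\le\omega_\perp t\sqrt{\gamma^2-\tfrac2{15}\Gamma^2}.\tag{18}
$$
The error bound follows from $|\cos a-\cos b|\le|a-b|$, the Cauchy-Schwarz inequality and the orthogonality used in Eq. (15). For $\lambda\to\infty$ it is below $0.032\,\theta$.

Physically, the anharmonic mean field makes the elliptical orbits precess at different rates, which erases their initial alignment. In the collisionless scaling equations [9], the product of the position and momentum scaling factors along each axis is conserved, and this half of the signal stays frozen.

### C. Position and width of the main line

We now take $M=e^{bG}$, with $G$ symmetric and traceless, and set $\psi=X\cdot GX$. The distribution changes by $2b\psi\,\delta(1-X^2)$, so that
$$
\partial_bU_M(MX)\big|_{b=0}=2K\psi+\tfrac12\nabla\psi\cdot\nabla U .
$$
By linearity we may choose $\psi=a_+^2$, for which $\frac12\nabla\psi\cdot\nabla=2a_+\partial/\partial a_+^*$. The projection of the right side by $\Pi$ is then exactly $2La_+^2$. Differentiating Eq. (13) thus gives every component of $La_+^2$. For a harmonic $Y=a_+^2F(S,u)$ of degree $2p$, with $F$ real,
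$$
(Y,La_+^2)=\frac\varepsilon4\rho_p\left\langle B_p^+\,T[F]\right\rangle,\tag{19}
$$
$$
T[F]=a_+\frac{\partial\tilde Y}{\partial a_+^*}=\Big(s-\frac58s^2\Big)F+\frac{s^2(1-s)}4\,\partial_SF+\frac s8\,\partial_uF .
$$
Here everything is evaluated at $S=s$ and $u=1/2$. The exchange term has changed sign because it contains $M^{-1}$.

A complete orthogonal set of such harmonics is given by
$$
F_{pj}=P_j^{(0,2)}(2u-1)\,R_{pj}(S),\qquad R_{pj}=S^jP^{(0,2j+3)}_{p-1-j}(2S-1),\qquad0\le j<p,
$$
with $\|a_+^2F_{pj}\|^{-2}=(p+1)(2j+3)$. Integrating the term in $\partial_SF$ by parts gives
$$
\tau_{pj}\equiv\langle B_p^+T[F_{pj}]\rangle=\left\langle\Big[\frac{\alpha_j}2\,sB_p^+-\frac{\beta_j}4\,s^2(1-s)\,\partial_sB_p^+\Big]R_{pj}(s)\right\rangle.\tag{20}
$$
The constants $\beta_j$ and $\alpha_j$ are the values at $u=1/2$ of $P_j^{(0,2)}$ and of $(1+\frac14\partial_u)P_j^{(0,2)}$:
$$
\beta_j=2P_{j+1}(0)+\frac{2P_j(0)}{j+2},\qquad\alpha_j=(j+1)P_j(0).
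$$

The component $p=1$ gives the mean $c$ of $\mathcal P_2$. By Parseval's identity, the others give its variance $\sigma^2$:
$$
c=-\frac32\,\varepsilon\left\langle(A_\lambda-A_1)\Big(s-\frac58s^2\Big)\right\rangle,\tag{21}
$$
$$
\sigma^2=\frac38\,\varepsilon^2\sum_{p\ge2}(p+1)\rho_p^2\sum_{j=0}^{p-1}(2j+3)\,\tau_{pj}^2 .\tag{22}
$$
The line has centroid $2\omega_\perp(1+c)$ and rms width $2\omega_\perp\sigma$.

The scaling ansatz keeps only the state $a_+^2$, and so replaces the line by its centroid. Accordingly, the $A_\lambda$ part of Eq. (21) reproduces the first-order shift of Ref. [5], as checked in the Appendix. With exchange included, the shift has the sign of $1-\lambda$.

The width never vanishes. Using $R_{20}=5S-4$ and $R_{21}=S$, and integrating by parts once more, we find
$$
\tau_{20}=\tfrac14\left\langle s^2(1-s)(8-5s)\,\partial_sB_2^+\right\rangle,\qquad\tau_{21}=\tfrac14\left\langle s^3(1-s)\,\partial_sB_2^+\right\rangle .
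$$
Since $A_\lambda$ decreases with $s$ and $\partial_sA_1=-3/2$, we have $\partial_sB_2^+\le-3/2$. Therefore $|\tau_{20}|\ge2/15$ and $|\tau_{21}|\ge2/105$, which gives
$$
2\omega_\perp\sigma\ge\frac{4\sqrt{19}}{385}\,\varepsilon\omega_\perp>0.045\,\varepsilon\omega_\perp .\tag{23}
$$
The scaling motion is thus never an eigenmode. In nearly spherical traps, where $c$ passes through zero, the width exceeds the shift.

The decomposition (10), the decay law (17) and (18), and the width (22) and (23) are the central results of this work. Table I lists their values in the two extreme geometries.

**Table I.** Limits in $\lambda$, taken after $\varepsilon\to0$. The intervals are lower and upper bounds derived in the Appendix.

| | cigar, $\lambda\to0$ | pancake, $\lambda\to\infty$ |
|---|---|---|
| $c/\varepsilon$ | $27/140$ | $-39/70$ |
| $\sigma/\varepsilon$ | $(0.022,\ 0.029)$ | $(0.024,\ 0.031)$ |
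| $\Gamma/\varepsilon$ | $9/77$ | $54/77$ |
| $\gamma/\varepsilon$ | $(0.042,\ 0.048)$ | $(0.256,\ 0.258)$ |

For rational $\lambda$ the degenerate spaces contain further components, orthogonal to those considered here. Equation (21) is then unchanged, while the series (15) and (22) become lower bounds. In particular, Eq. (23) holds for every aspect ratio.

## IV. Undamped modes and the role of the trap geometry

A nonzero variance is compatible with a sharp mode accompanied by weaker satellites. To decide when such a mode exists, we locate the particle-hole band. The operator $\Pi K\Pi$ is compact (see the Appendix). By Weyl's theorem, the essential spectrum of $L$ is then the closure of the range of $w$. Outside this band the spectrum consists of isolated eigenvalues.

To find $w$ we need the exchange field near the Fermi surface. It is homogeneous of degree three in $\mathbf y$ and $k=\sqrt{1-\mathbf x^2}$. At $|\mathbf y|=k$ it equals $-\frac g2k^3A_1(\mathbf y)$, and by Eq. (5) its $k$ derivative there is $-\frac{3g}4k^2A_1(\mathbf y)$. It therefore agrees with $-\frac g2(k|\mathbf y|)^{3/2}A_1(\mathbf y)$ up to and including first derivatives.

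On an orbit, $x_\perp^2$ and $y_\perp^2$ equal $S/2\pm\sqrt{I_+I_-}\cos\vartheta$, where $\vartheta$ is the phase of $a_+a_-$. In the cigar and pancake limits $A_\lambda$ tends to the constants $A=-1/2$ and $A=1$, and the Hartree field is $gAk^3$. Differentiation then gives, with $\zeta=y_z^2/\mathbf y^2$,
$$
w=\frac{3g}8\;\overline{|\mathbf y|\Big[\zeta-2A+\tfrac12(\zeta-1-4A)\sqrt{I_-/I_+}\,\cos\vartheta\Big]} .\tag{24}
$$

*Cigar traps.* For $A=-1/2$, an integration by parts in $\vartheta$ turns Eq. (24) into
$$
\frac wg=\frac38\,\overline{(1+\zeta)|\mathbf y|}-\frac3{32}\,I_-\,\overline{\sin^2\vartheta\;y_\perp^2/|\mathbf y|^3}.
$$
The quantity $\mathbf y^2$ is a convex combination of $\sin^2(\vartheta/2)$, $\sin^2(\arg a_z)$ and $1/2$, the first two having weights $2\sqrt{I_+I_-}$ and $I_z$. Concavity of the square root gives $\overline{|\mathbf y|}\ge2/\pi$.

For the second term we use $\overline{\sin^2\vartheta/y_\perp^2}=1/\max(I_+,I_-)$. The Cauchy-Schwarz inequality then gives $I_-\overline{\sin^2\vartheta/y_\perp}\le1/\sqrt2$. Consequently
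$$
w\ge g\Big(\frac3{4\pi}-\frac3{32\sqrt2}\Big)>0.333\,\varepsilon\qquad(\lambda\to0).
$$

At finite $\lambda$ we write $A_\lambda=-\frac12+\delta A$, where $0\le s\,\delta A\le\frac32\lambda^2(1-s)$. The projection $\mathbf e\cdot\mathbf x$ depends on $I_+$ only through a term $\sqrt{sI_+/2}\,\cos\phi$, with $\phi$ a uniformly distributed phase. Hence
$$
\partial_+\overline{\varphi(\mathbf e\cdot\mathbf x)}=\frac s4\,\overline{\sin^2\phi\;\varphi''(\mathbf e\cdot\mathbf x)}\ge-\frac98s ,
$$
because $\varphi''=(-9+36t^2-24t^4)(1-t^2)^{-3/2}\ge-9$. The band edge is thus lowered by at most $\frac98g\langle s\,\delta A\rangle$. By Eq. (21), the centroid is lowered by $\frac32\varepsilon\langle\delta A\,(s-\frac58s^2)\rangle$. Combining the two changes and using the bound on $s\,\delta A$, we obtain
$$
\inf w-c\ge(0.140-0.525\,\lambda^2)\,\varepsilon .\tag{25}
$$

The right side is positive for $\lambda<1/2$. Since $\sigma>0$, the measure $\mathcal P_2$ has weight below its mean $c$, where the spectrum is discrete. For every irrational $\lambda<1/2$, the release therefore excites a mode that is undamped at this order and lies strictly below the scaling frequency. By Cantelli's inequality, the weight at or above the band edge is at most $\sigma^2/[\sigma^2+(\inf w-c)^2]$. For $\lambda\to0$, isolated modes thus carry more than 95% of the line.

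*Pancake traps.* For $A=1$, we evaluate Eq. (24) on the two circular orbits $I_+=1$ and $I_-=1$. The values are
$$
w=-\frac{3g}{4\sqrt2}\simeq-1.025\,\varepsilon\qquad\text{and}\qquad w=-\frac{9g}{32\sqrt2}\simeq-0.384\,\varepsilon .
$$
The band contains the interval between them, and the centroid $c\simeq-0.557\,\varepsilon$ lies inside it. By Chebyshev's inequality and Table I, more than 96% of the line lies within the band for all sufficiently large irrational $\lambda$. This is the kinematic condition for Landau damping. We have not excluded eigenvalues embedded in the band, so we do not claim that this line decays completely.

## V. Conclusions

We have studied the quadrupole response of a trapped dipolar Fermi gas without prescribing its profile or its motion. The results are the following.

(i) At any stable coupling the mean square frequency of the release signal is below $2\omega_\perp^2$. The lowest hydrodynamic frequency is therefore below $\sqrt2\,\omega_\perp$ for any equation of state, and a line near $2\omega_\perp$ cannot exhaust the collisionless response.

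(ii) At weak coupling, in a nonresonant trap, half of the collisionless signal relaxes to zero according to Eqs. (11), (14) and (18).

(iii) The other half has an rms width of first order in $\varepsilon$, which is nonzero for every aspect ratio. It contains an undamped mode for $\lambda<1/2$ and lies almost entirely in the particle-hole band in flat traps.

Statements (ii) and (iii) concern the limit $\varepsilon\to0$ taken after the semiclassical limit, and we have not estimated their corrections at finite $\varepsilon$. As an order of magnitude, the closed form in Eq. (18) halves in about seven radial trap periods in a flat trap with $\varepsilon=0.1$. This rate is proportional to $d^2$ and persists at zero temperature, whereas the collision rate of a degenerate gas scales as $d^4T^2$. Relaxation of the radial anisotropy in an axially symmetric trap is therefore not by itself evidence of collisions.

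## Appendix: Integrals and estimates

*a. The coefficients $\rho_p$.* The Funk-Hecke formula [13] states that $(Y,F(\hat Z\cdot X))=\mu_\ell Y^*(\hat Z)$ for any harmonic $Y$ of degree $\ell$, with $\mu_\ell$ depending only on $F$ and $\ell$. On the unit sphere of $\mathbb R^6$,
$$
\mu_\ell=\frac4{\pi(\ell+2)}\int_0^\pi d\theta\,F(\cos\theta)\sin\theta\left[\frac{\sin(\ell+1)\theta}{\ell+1}-\frac{\sin(\ell+3)\theta}{\ell+3}\right].
$$
For $F=\varphi$ we have $\varphi(\cos\theta)=-\sin3\theta$. For even $\ell$ the integral is then $J(\ell+1)-J(\ell+3)$, with $J(k)=12/[(k^2-4)(k^2-16)]$. This gives $\mu_{2p}=128\rho_p/315\pi$, that is, $g\mu_{2p}=\varepsilon\rho_p/4$.

For $F=4|t|^3$ it is simpler to choose $Y=(X_1+iX_2)^{2p}$ and $\hat Z$ along $X_1$. The radial and angular averages factorize:
$$
\mu_{2p}=4\cdot\frac8{(2p+5)(2p+7)}\cdot\frac{12\,(-1)^p}{\pi(4p^2-1)(4p^2-9)}=(-1)^p\frac{128\rho_p}{315\pi}.
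$$
This proves Eq. (13).

*b. The centroid.* Put $z=(2A_\lambda+1)/3$, so that $s(1-s)\partial_sz=-z(1-z)$. To first order, the collisionless frequency of Ref. [5] is $2\omega_\perp(1+\varepsilon\mathcal F/4)$, where its anisotropy functions combine into $\mathcal F=1-3\langle z\rangle+3\langle z(1-z)^2\rangle$.

By Eq. (20), the Hartree part of $\tau_{10}$ is $\langle\frac12sA_\lambda+\frac38sz(1-z)\rangle$. Applying the identity $\frac32\langle sF\rangle=\langle F+s(1-s)\partial_sF\rangle$ to both terms reduces it to $-\mathcal F/6$. Hence $c=\frac\varepsilon4[\mathcal F(\lambda)-\mathcal F(1)]$.

*c. The series.* With $\langle s^n\rangle=(2n)!!/(2n+1)!!$, the first coefficients in the two limits are:

| | $\tau_{20}$ | $\tau_{21}$ | $\tau_{30}$ | $\tau_{31}$ | $\tau_{32}$ | $\kappa_{22}$ | $\kappa_{32}$ | $\kappa_{42}$ | $\kappa_{44}$ |
|---|---|---|---|---|---|---|---|---|---|
| $\lambda\to0$ | $-\frac2{15}$ | $-\frac2{105}$ | $-\frac1{11}$ | $-\frac4{231}$ | $\frac2{33}$ | $\frac2{35}$ | $\frac8{105}$ | $\frac{74}{1155}$ | $-\frac8{385}$ |
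| $\lambda\to\infty$ | $-\frac2{15}$ | $-\frac2{105}$ | $\frac6{55}$ | $-\frac4{231}$ | $-\frac{524}{1155}$ | $-\frac{12}{35}$ | $\frac8{105}$ | $-\frac{124}{1155}$ | $\frac{16}{77}$ |

The corresponding partial sums of Eqs. (15) and (22) give the lower bounds in Table I.

For the remainders we use $|s^{n/2}P_k^{(0,n)}(2s-1)|\le1$, which holds because this function is an element of a Wigner rotation matrix. For every $\lambda$ we also have $|B_p^\pm|\le2$ and $\int_0^1|\partial_sB_p^\pm|\,ds\le3$. Together with $\langle s^{-1/2}\rangle=\pi/2$, $|\beta_j|\le1$ and $(2j+1)P_j(0)^2\le4/\pi$, these give
$$
|\tau_{pj}|\le\frac\pi2|\alpha_j|+\frac3{16},\qquad(2j+1)\kappa_{pj}^2\le4\pi ,
$$
and $\kappa_{pj}=0$ for odd $j$. The resulting bounds on the terms of both series decrease as $p^{-8}$.

In units of $10^{-4}\varepsilon^2$, the bounds for $\sigma^2$ at $p=4,5,6,7$ are $2.02$, $0.63$, $0.10$ and $0.05$, and their sum over all $p\ge4$ is below $3$. The bounds for $\gamma^2$ at $p=5,6,7,8$ are $2.49$, $1.04$, $0.22$ and $0.12$, and their sum over all $p\ge5$ is below $4$. This yields the upper bounds in Table I and the estimate quoted after Eq. (18).

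*d. Compactness of $\Pi K\Pi$.* Let $O(I,I')$ be the overlap integral of the spatial densities of two phase-averaged orbits. On an orbit, $x_\perp^2$ and $x_z$ have independent arcsine distributions, with half-widths $\sqrt{I_+I_-}$ and $\sqrt{I_z}$. The overlap of two inverse square root singularities is logarithmic in their separation. Therefore $O$ is bounded by a constant times $(I_+I_-I_zI_+'I_-'I_z')^{-1/4}$ times two factors logarithmic in the distances between turning points. It is thus square integrable.

Since $|A_1|\le1$, the exchange kernel is bounded by a multiple of $O$ and is of Hilbert-Schmidt type. The Hartree part is proportional to $D^\dagger A_\lambda D$, where $D$ maps $\Pi\nu$ to its density fluctuation. The kernel of $D^\dagger D$ is also bounded by a multiple of $O$, so $D$ is compact. As $A_\lambda$ is bounded, the Hartree part is compact too.
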